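\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\OMIN}{\mathrm{OMIN}}
\newcommand{\OMAX}{\mathrm{OMAX}}
\newcommand{\kmin}{{k\text{-}\min}}
\newcommand{\kmax}{{k\text{-}\max}}
\newcommand{\ii}{\mathrm{i}}

\title[Partially Entanglement Breaking Maps on C$^*$-algebras]{The partially entanglement breaking maps between C$^*$-algebras, weak expectations and nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xhabli proved that the k-partially entanglement breaking maps between matrix algebras $\cl A$ and $\cl B$ are the completely positive maps from $\OMIN_k(\cl A)$ to $\OMAX_k(\cl B)$. For every $k$ we determine all pairs of unital C$^*$-algebras for which this holds: it is necessary and sufficient that $\cl A$ be k-subhomogeneous or that $\cl B$ have the weak expectation property. We also prove that every completely positive map from $\cl A$ to $\OMAX_k(\cl B)$ is k-partially entanglement breaking if and only if $\cl A$ is nuclear or $\cl B$ is k-subhomogeneous. Thus both the weak expectation property and nuclearity are detected by the single algebra $M_{k+1}$, and for $k=1$ by entanglement with one qubit.
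\end{abstract}

\maketitle

\section{Introduction}

The structure of entanglement breaking maps between matrix algebras was described by Horodecki, Shor and Ruskai~\cite{HSR}. Paulsen, Todorov and Tomforde~\cite{PTT} expressed it through minimal and maximal operator system structures. Xhabli~\cite{X} then introduced the structures $\OMIN_k$ and $\OMAX_k$ and treated every Schmidt number $k$ (see also~\cite{JKPP}). Her main theorem identifies the k-partially entanglement breaking (k-PEB) maps from $\cl A=M_p$ to $\cl B=M_m$ with the completely positive maps in each of the three senses
$$\OMIN_k(\cl A)\to\cl B,\qquad \cl A\to\OMAX_k(\cl B),\qquad \OMIN_k(\cl A)\to\OMAX_k(\cl B),$$
and with the sums of completely positive maps that factor through $M_k$.

These conditions make sense for all unital C$^*$-algebras, once limits are allowed in the last one. For $k=1$ they were studied by Li and Wu~\cite{LW}, Kuramochi~\cite{Ku} and, most recently, Mikl\'os~\cite{Mi}. By~\cite{LW,Mi}, they agree for $k=1$ when $\cl A$ is nuclear and $\cl B$ has the weak expectation property (WEP). Mikl\'os also showed that neither of the first two conditions implies the other. Her examples act between some matrix algebra and the reduced C$^*$-algebra of a group containing $\bb F_2$. One of them answers a question of Musat and R\o rdam~\cite{MR}: an entangled element can become separable when one tensor factor is enlarged.

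In this paper, we find the exact range of validity of Xhabli's theorem, for every $k$ and every pair $(\cl A,\cl B)$. We prove that the k-PEB maps are the completely positive maps from $\OMIN_k(\cl A)$ to $\OMAX_k(\cl B)$ \emph{if and only if $\cl A$ is k-subhomogeneous or $\cl B$ has the WEP}. We prove that every completely positive map from $\cl A$ to $\OMAX_k(\cl B)$ is k-PEB \emph{if and only if $\cl A$ is nuclear or $\cl B$ is k-subhomogeneous}. Sufficiency is an adaptation of the arguments known for $k=1$. The new part is necessity, already for $k=1$: every algebra without the WEP, and every non-nuclear algebra, gives a counterexample with $M_{k+1}$ on the other side. No smaller matrix algebra can do so.

Tests for the WEP by a fixed number of operator inequalities go back to Junge and Le Merdy~\cite{JL} and Kavruk~\cite{Ka}, following Haagerup~\cite{Ha}. Those tests are applied to all the algebras $M_N(\cl B)$, whereas our hypothesis concerns $\cl B$ alone. For Haagerup's test on von Neumann algebras, the matrix amplifications were recently removed by Okayasu~\cite{Ok}. We remove them in our setting by means of the solution of the generator problem for II$_1$ factors~\cite{OAI}, of which we include a proof.

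Section~\ref{prel} fixes notation. In Section~\ref{mom} we encode systems of operator inequalities, through a moment problem in the plane, in the super k-maximal cone at level $k+1$. Sections~\ref{wep} and~\ref{nuc} use this to detect the WEP and nuclearity. The main result is Theorem~\ref{main} in Section~\ref{kpeb}.

\section{Preliminaries}\label{prel}

All C$^*$-algebras, subalgebras and $*$-homomorphisms are unital, and $k\in\bb N$ is fixed. We write cp for completely positive and ucp for unital cp. The entrywise extension of a map $\phi$ to $n\times n$ matrices is $\phi^{(n)}$, and $E_{ij}$ are the matrix units.

Let $\cl B$ be a C$^*$-algebra. Following~\cite{X}, set
\begin{align*}
C_n^{\kmin}(\cl B)&=\{X\in M_n(\cl B): \psi^{(n)}(X)\ge0\text{ for all cp }\psi:\cl B\to M_k\},\\
D_n^{\kmax}(\cl B)&=\Big\{\sum_{l=1}^q\alpha_lY_l\alpha_l^*: \alpha_l\in M_{n,k},\ Y_l\in M_k(\cl B)^+,\ q\in\bb N\Big\},\\
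C_n^{\kmax}(\cl B)&=\{X\in M_n(\cl B): X+r1\in D_n^{\kmax}(\cl B)\text{ for all }r>0\}.
\end{align*}
The first and third families are the cones of the {\bf super k-minimal} and {\bf super k-maximal} operator systems $\OMIN_k(\cl B)$ and $\OMAX_k(\cl B)$. All three are preserved by cp maps, and $C_n^{\kmax}(\cl B)\subseteq M_n(\cl B)^+\subseteq C_n^{\kmin}(\cl B)$.

We use the following facts from~\cite{X,JKPP}. Unital maps $\psi$ suffice in the first definition, and $\OMIN_k(\cl B)$ is an operator subsystem of $M_k(C(\Omega))$ for a compact space $\Omega$. A matrix $X$ lies in $C_n^{\kmax}(\cl B)$ if and only if $\beta^{(n)}(X)\ge0$ for all unital k-positive maps $\beta$ from $\cl B$ into algebras $B(\cl H)$. The cone $D_n^{\kmax}(M_p)$ consists of the positive elements of $M_n\otimes M_p$ of Schmidt number at most $k$, a condition which is symmetric in the two factors.

\begin{lemma}\label{closure}
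The cone $C_n^{\kmax}(\cl B)$ is the norm closure of $D_n^{\kmax}(\cl B)$. If $X\in M_{k+1}(\cl B)^+$ and $X\xi=0$ for a nonzero $\xi\in\bb C^{k+1}$, then $X\in D_{k+1}^{\kmax}(\cl B)$.
\end{lemma}
\begin{proof}
For self-adjoint contractions $h\in M_n$ and $b\in\cl B$,
$$2(1+h\otimes b)=(1+h)\otimes(1+b)+(1-h)\otimes(1-b)\in D_n^{\kmax}(\cl B).$$
Expanding in a self-adjoint basis of $M_n$ shows that $1$ is an interior point of $D_n^{\kmax}(\cl B)$ in $M_n(\cl B)_{sa}$. This gives the first claim. For the second, write $X=\alpha(\alpha^*X\alpha)\alpha^*$, where $\alpha$ is an isometry of $\bb C^k$ onto $\xi^\perp$.
\end{proof}

\begin{defn}
We denote by $\cl F_k(\cl A,\cl B)$ the point-norm closure of the set of finite sums $\sum_l\beta_l\circ\psi_l$, where $\psi_l:\cl A\to M_k$ and $\beta_l:M_k\to\cl B$ are cp.
\end{defn}

This is a convex cone, stable under composition with cp maps on either side. For matrix algebras it consists of the maps with Kraus operators of rank at most $k$.

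A C$^*$-algebra is {\bf k-subhomogeneous} if its irreducible representations have dimension at most $k$. It is {\bf nuclear} if its minimal and maximal tensor products with each C$^*$-algebra agree. Equivalently, its identity map is a point-norm limit of maps that factor through matrix algebras by cp maps. An algebra $\cl B\subseteq B(\cl H)$ has the {\bf WEP} if the inclusion $\cl B\to\cl B^{**}$ has a ucp extension to $B(\cl H)$. Each of these three properties implies the next. We refer to~\cite{BO} for this and for the next two theorems.

\begin{thm}[Kirchberg]\label{kir}
A C$^*$-algebra $\cl B$ has the WEP if and only if $\cl B\otimes_{\min}C^*(\bb F_\infty)=\cl B\otimes_{\max}C^*(\bb F_\infty)$. In particular, this equality holds for $\cl B=B(\cl H)$.
\end{thm}

\begin{thm}[Connes, Effros--Lance]\label{con}
If a von Neumann algebra $\cl M\subseteq B(\cl K)$ is injective, then so is $\cl M'$, and the product map $\cl M\otimes\cl M'\to B(\cl K)$ is continuous for the minimal norm.
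\end{thm}

\section{The Super k-Maximal Cones and Moments in the Plane}\label{mom}

Throughout this section, $\cl B\subseteq B(\cl H)$ is a C$^*$-algebra, $\cl M\subseteq B(\cl K)$ is a von Neumann algebra, and $\pi:\cl B\to\cl M$ is a $*$-homomorphism.

\begin{defn}
We say that $\pi$ {\bf preserves k-separability} if $\pi^{(k+1)}$ maps $M_{k+1}(\cl B)\cap D_{k+1}^{\kmax}(B(\cl H))$ into the weak$^*$-closure of $D_{k+1}^{\kmax}(\cl M)$.
\end{defn}

When this is applied to $\pi^{(N)}$, we regard $M_N(\cl B)$ as acting on $\cl H^N$.

For $Z\in M_r(\cl M)$ and $W\in M_r(\cl M')$, put $Z\cdot W=\sum_{i,j}Z_{ij}W_{ij}\in B(\cl K)$. This is weak$^*$-continuous in $Z$. If $Z=z^*z$ and $W=w^*w$, then $Z\cdot W=\sum_{s,t}|\sum_jz_{sj}w_{tj}|^2\ge0$. For a scalar matrix $\alpha$ we have
\begin{equation}\label{pair}
(\alpha Z\alpha^*)\cdot W=Z\cdot(\alpha^tW\bar\alpha).
\end{equation}
Given $D\in\bb N$ and $z\in\bb C$, let $\nu(z)=(1,z,\dots,z^D)^t$ and $G(z)=\nu(z)\nu(z)^*$.

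\begin{lemma}\label{moment}
Let $N=2D+(k-1)(2D+2)$, and assume that $\pi^{(N)}$ preserves k-separability. Let $Y\in M_{D+1}(M_2(\cl B))$ be a finite sum of terms $G(z)\otimes y$ with $z\in\bb C$ and $y\in M_2(B(\cl H))^+$. Let $W=(W_{ij})_{i,j=0}^D\in M_{D+1}(M_2(\cl M'))$ satisfy
$$F(z):=\sum_{i,j=0}^Dz^i\bar z^jW_{ij}\ge0\quad\text{for all }z\in\bb C.$$
Then $\pi^{(2D+2)}(Y)\cdot W\ge0$.
\end{lemma}
\begin{proof}
Write the vectors of $V=\bb C^{D+1}\otimes\bb C^2$ as $v=(v_0,\dots,v_D)$, and identify $\bb C^N$ with $(\bb C^2)^D\oplus V^{k-1}$. Define $L_0,\dots,L_k:V\to\bb C^N$ as follows. The maps
$$L_0v=(v_0,\dots,v_{D-1}),\qquad L_1v=(v_1,\dots,v_D)$$
take values in the first summand, and $L_2,\dots,L_k$ are the inclusions of the $k-1$ copies of $V$. Then $Jv=\sum_je_j\otimes L_jv$ defines an injective map $J:V\to\bb C^{k+1}\otimes\bb C^N$ with a real matrix.

For a unit vector $\xi\in\bb C^{k+1}$, let
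$$V_\xi=\{v:Jv\in\xi^\perp\otimes\bb C^N\}=\ker\sum_j\bar\xi_jL_j.$$
This space is zero unless $\xi_2=\dots=\xi_k=0$, and in that case it is given by the equations $\bar\xi_0v_i+\bar\xi_1v_{i+1}=0$. So the nonzero spaces $V_\xi$ are exactly the spaces $\nu(z)\otimes\bb C^2$ and $e_D\otimes\bb C^2$. By Lemma~\ref{closure},
$$X:=JYJ^*\in M_{k+1}(M_N(\cl B))\cap D_{k+1}^{\kmax}(B(\cl H^N)).$$
Moreover, $W$ is self-adjoint and its compression to each $V_\xi\otimes\cl K$ is positive. Indeed, $\nu(z)^*W\nu(z)=F(\bar z)$ and $W_{DD}=\lim_{z\to\infty}|z|^{-2D}F(z)$.

Let $R$ be a left inverse of $J$, let $Q$ be the projection onto $(\operatorname{ran}J)^\perp$, and fix $\epsilon>0$. We claim that for some $C>0$ the matrix
$$W_C=R^*WR+\epsilon1+CQ$$
has positive compression to $\xi^\perp\otimes\bb C^N\otimes\cl K$ for every $\xi$. Otherwise there are $C_r\to\infty$, unit vectors $\xi_r\to\xi$, and unit vectors $\zeta_r\in\xi_r^\perp\otimes\bb C^N\otimes\cl K$ with $\langle W_{C_r}\zeta_r,\zeta_r\rangle<0$. Then $(Q+\xi\xi^*\otimes I_N)\zeta_r\to0$. The operator in parentheses is a fixed scalar matrix with kernel $JV_\xi$, so the distance from $\zeta_r$ to $JV_\xi\otimes\cl K$ tends to $0$. Hence $\liminf\langle R^*WR\zeta_r,\zeta_r\rangle\ge0$. But each of these numbers is less than $-\epsilon$, and this contradiction proves the claim.

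By the claim and~\eqref{pair}, $Z\cdot W_C\ge0$ for all $Z\in D_{k+1}^{\kmax}(M_N(\cl M))$, and hence for all $Z$ in the weak$^*$-closure of that cone. By hypothesis we may take for $Z$ the image of $X$ under $\pi$. Since $J$ is real, \eqref{pair} gives $\pi^{(2D+2)}(Y)\cdot(W+\epsilon J^*J)\ge0$. Let $\epsilon\to0$.
\end{proof}

We apply the lemma to measures carried by two unbounded curves that cross in $m$ points. Small masses placed far out on the curves will remove from the moments all the operators that do not belong to $\cl B$.

\begin{prop}\label{ineq}
For every $m\in\bb N$ there is an integer $N=N(m,k)$ with the following property. Assume that $\pi^{(N)}$ preserves k-separability. Let $x_1,\dots,x_m,d_1,d_2\in\cl B$ and $a_{sj}\in B(\cl H)$ satisfy
$$\begin{bmatrix}a_{1j}&x_j\\x_j^*&a_{2j}\end{bmatrix}\ge0\quad(1\le j\le m),\qquad\sum_{j=1}^ma_{sj}\le d_s\quad(s=1,2).$$
Then for all unitaries $U_1,\dots,U_m\in\cl M'$,
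$$\sum_{j=1}^m\big(\pi(x_j)U_j+\pi(x_j)^*U_j^*\big)\le\pi(d_1+d_2).$$
\end{prop}
\begin{proof}
Take $D=2m$, and take $N$ from Lemma~\ref{moment}. For real $t$ put
$$q(t)=\prod_{j=1}^m(t-j),\qquad\gamma_1(t)=t,\qquad\gamma_2(t)=t+\ii q(t).$$
The entries of $G(\gamma_s(t))$ are polynomials in $t$ of degree at most $L=2Dm$. Let $\lambda_0,\dots,\lambda_L$ be the Lagrange polynomials for the nodes $0,\dots,L$. Since $\gamma_s(j)=j$ for $1\le j\le m$, we have for every $T>0$
\begin{equation}\label{lagr}
G(j)=\sum_{l=0}^L\lambda_l(j/T)\,G(\gamma_s(lT)).
\end{equation}
Fix $\epsilon>0$, and define a matrix with entries in $\cl B$ by
$$Y=\sum_{j=1}^mG(j)\otimes\begin{bmatrix}0&x_j\\x_j^*&0\end{bmatrix}+\sum_{s=1}^2\sum_{l=0}^LG(\gamma_s(lT))\otimes E_{ss}\otimes(\delta_{l0}d_s+\epsilon1).$$
By~\eqref{lagr},
$$Y=\sum_jG(j)\otimes\begin{bmatrix}a_{1j}&x_j\\x_j^*&a_{2j}\end{bmatrix}+\sum_{s,l}G(\gamma_s(lT))\otimes E_{ss}\otimes r_{sl},$$
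where $r_{sl}=\delta_{l0}d_s+\epsilon1-\sum_j\lambda_l(j/T)a_{sj}$. As $T\to\infty$, the operator $r_{sl}$ converges in norm to $\epsilon1+\delta_{l0}(d_s-\sum_ja_{sj})\ge\epsilon1$. So for large $T$ the matrix $Y$ is as in Lemma~\ref{moment}.

Let $u(t)$ be the polynomial of degree less than $m$ with coefficients in $\cl M'$ such that $u(j)=U_j$ for $1\le j\le m$. For $z=t+\ii y$ set
$$F(z)=\begin{bmatrix}1+\epsilon+Cy^2&-u(t)\\-u(t)^*&1+\epsilon+C(y-q(t))^2\end{bmatrix}.$$
The diagonal entries are scalars whose product is at least $(1+\epsilon)^2+Cq(t)^2/2$. We have $\|u(t)\|\le1+\epsilon$ on a neighborhood of $\{1,\dots,m\}$, and $\|u(t)\|/|q(t)|$ is bounded outside it. Hence, for large $C$, $F(z)\ge0$ for all $z$. As a polynomial in $z$ and $\bar z$, $F$ has degree at most $D$. Let $W$ be its matrix of coefficients.

For $Z\in M_2(\cl M)$ we have $(G(z)\otimes Z)\cdot W=Z\cdot F(z)$. Also $F(\gamma_s(t))_{ss}=1+\epsilon$. So Lemma~\ref{moment} gives
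$$0\le(1+\epsilon)\big(\pi(d_1+d_2)+2(L+1)\epsilon1\big)-\sum_j\big(\pi(x_j)U_j+\pi(x_j)^*U_j^*\big).$$
Let $\epsilon\to0$.
\end{proof}

\section{The Super k-Maximal Structure and the Weak Expectation Property}\label{wep}

The integer $N(m,k)$ grows with $m$. In a II$_1$ factor, the passage to $N\times N$ matrices forces us into a corner of trace $1/N$, so we must keep $m$ bounded. The next theorem allows this. It is due to OpenAI~\cite{OAI}, as is the approach through relative generation. Since that paper is a recent preprint, we give a proof, for which no originality is claimed.

The proof uses two theorems of Popa. A II$_1$ factor $\cl M$ with separable predual contains a hyperfinite II$_1$ subfactor $\cl P$ with $\cl P'\cap\cl M=\bb C1$~\cite{Po1}. For such $\cl P$, the ultrapower $\cl P^\omega$ contains a Haar unitary free from any given separable subalgebra of $\cl M^\omega$~\cite[Theorem 0.1]{Po2}. It also uses Voiculescu's inequality $\|\sum y_j\|\le\max\|y_j\|+2(\sum\|y_j\|_2^2)^{1/2}$ for free self-adjoint elements of trace zero~\cite{V}.

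\begin{thm}[\cite{OAI}]\label{gen}
A \emph{II}$_1$ factor $(\cl M,\tau)$ with separable predual is generated by three unitaries.
\end{thm}
\begin{proof}
Take $\cl P$ as above. It is generated by two unitaries. For a unitary $u\in\cl M$, let $E_u$ be the trace-preserving expectation onto $W^*(\cl P,u)$. For $x\in\cl M$, the number $\|x-E_ux\|_2$ is the infimum of $\|x-p(u)\|_2$ over the $*$-polynomials $p$ with coefficients in $\cl P$. So $u\mapsto\|E_ux\|_2$ is lower semicontinuous on the unitary group, which is complete for $\|\cdot\|_2$. By Baire's theorem, there is a point $u$ at which these functions are continuous for a countable $\|\cdot\|_2$-dense set of $x$, and hence for all $x$. We show that $W^*(\cl P,u)=\cl M$. If not, choose a self-adjoint contraction $x\ne0$ with $E_ux=0$.

Given $n$, choose Haar unitaries $v_1,\dots,v_{n+1}\in\cl P^\omega$ that form a free family together with $\cl M$. Put $w_j=v_1uv_2u\cdots v_ju$ for $j\le n$, and $w=w_nv_{n+1}$. Then $w_1,\dots,w_n,w$ are again Haar unitaries forming a free family with $\cl M$. Let $\cl Q=W^*(\cl M,w)$. Its conjugates by the elements of the free group generated by $w_1,\dots,w_n$ are free. For $t>0$ set
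$$y=wx+xw^*\in\cl Q,\qquad h=\frac tn\sum_{j=1}^nw_j^*yw_j,\qquad u'=ue^{\ii h}.$$
Then $\tau(y)=0$, $\|y\|\le2$ and $\|h\|\le6t/\sqrt n$. With $h_j=w_jhw_j^*$ we have
$$w':=v_1u'v_2u'\cdots v_nu'v_{n+1}=e^{\ii h_1}\cdots e^{\ii h_n}w.$$

Write $h_j=ty/n+c_j$, where $c_j=(t/n)\sum_{l\ne j}w_jw_l^*yw_lw_j^*$. The group elements $w_jw_l^*$, $j\ne l$, are distinct and nontrivial, so $\cl Q,c_1,\dots,c_n$ are free. Thus $E_{\cl Q}(h_j)=ty/n$, and the algebras $W^*(\cl Q,c_j)$ are free with amalgamation over $\cl Q$. It follows that
$$E_{\cl Q}(e^{\ii h_1}\cdots e^{\ii h_n})=E_{\cl Q}(e^{\ii h_1})\cdots E_{\cl Q}(e^{\ii h_n}).$$
By Taylor's formula, each factor on the right is a contraction within $20t^2/n$ of $e^{\ii ty/n}$. So the product is within $22t^2$ of $1+\ii ty$. Since $wx\in\cl Q$, $\tau(wx)=0$ and $\tau(ywx)=\tau(x^2)$, we get
$$|\tau(w'x)|\ge t\tau(x^2)-22t^2=:c.$$

Fix $t$ so that $c>0$. From representing sequences we obtain a unitary $u_n\in\cl M$ with $\|u_n-u\|_2\le7t/\sqrt n$, and a unitary $w''\in W^*(\cl P,u_n)$ with $|\tau(w''x)|\ge c/2$. Hence $\|E_{u_n}x\|_2\ge c/2$ for all $n$, contrary to continuity at $u$.
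\end{proof}

\begin{prop}\label{extend}
Let $\cl B\subseteq B(\cl H)$ be a C$^*$-algebra, and let $\pi$ be a $*$-homomorphism of $\cl B$ onto a weak$^*$-dense subalgebra of a factor $\cl M\subseteq B(\cl K)$. If $\pi$ preserves k-separability, then it extends to a ucp map $B(\cl H)\to\cl M$.
\end{prop}
\begin{proof}
If $\cl M$ is finite-dimensional, this is Arveson's extension theorem. So assume that $\cl M$ is an infinite factor or of type II$_1$.

\smallskip\noindent$(1)$ \emph{We may assume that $\pi$ is onto.} Let $\Lambda$ be the directed set of $*$-strong neighborhoods of $0$ in $\cl M$. The bounded families $(b_\lambda)_{\lambda\in\Lambda}$ in $\cl B$ for which $\pi(b_\lambda)$ converges $*$-strongly form a C$^*$-subalgebra of $B(\bigoplus_\Lambda\cl H)$. The limit defines a $*$-homomorphism $\tilde\pi$ from it to $\cl M$, which is onto by Kaplansky's theorem. Compressing to each summand and passing to the limit shows that $\tilde\pi$ preserves k-separability. A ucp extension of $\tilde\pi$, composed with the diagonal embedding of $B(\cl H)$, extends $\pi$.

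\smallskip\noindent$(2)$ \emph{Matrices over a corner.} Let $p\in\cl M$ be a nonzero projection, and let $w_1,\dots,w_N\in\cl M$ satisfy $w_i^*w_j=\delta_{ij}p$. Choose $v_j\in\cl B$ with $\pi(v_j)=w_j$. Let $\cl B_p$ be the algebra of those $b\in\cl B$ for which $\pi(b)$ commutes with $p$. Then $\pi_p(b)=p\pi(b)$ maps $\cl B_p$ onto $p\cl Mp$. Consider the cp maps
\begin{align*}
\theta&:M_N(B(\cl H))\to B(\cl H),&\theta((y_{ij}))&=\sum_{i,j}v_iy_{ij}v_j^*,\\
\theta'&:\cl M\to M_N(p\cl Mp),&\theta'(y)&=(w_i^*yw_j).
\end{align*}
The first carries $M_N(\cl B_p)$ into $\cl B$, the second is normal, and $\pi_p^{(N)}=\theta'\circ\pi\circ\theta$ on $M_N(\cl B_p)$. Therefore $\pi_p^{(N)}$ preserves k-separability.

\smallskip\noindent$(3)$ \emph{The infinite case.} Here $(2)$ applies with $p=1$ and every $N$. So Proposition~\ref{ineq} applies to every amplification of $\pi$, for every $m$. We finish by Pisier's linearization argument~\cite{Pi}. Let $\bb F$ be the free group on the set of unitaries of $\cl M'$, and let $\sigma:C^*(\bb F)\to\cl M'$ be the natural representation. Let $\cl E\subseteq C^*(\bb F)$ be the subspace with basis consisting of $1$ and the free generators.

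Suppose that $g_1,\dots,g_m$ are distinct elements of this basis, that $x_j\in M_r(\cl B)$, and that $\|\sum x_j\otimes g_j\|_{\min}\le1$. Then $\|\sum x_j\otimes c_j\|\le1$ for all unitary matrices $c_j$, and by convexity for all contractive ones. In other words, $e_j\mapsto x_j$ is a complete contraction on $\ell^\infty_m$. By the factorization theorem for such maps~\cite[Theorem 8.4]{Pa}, $x_j=V_1^*P_jV_2$ with contractions $V_1,V_2$ and projections $P_j$ of sum $1$. Apply Proposition~\ref{ineq} to $\pi^{(2r)}$ and the elements $E_{12}\otimes x_j$, with
$$a_{sj}=E_{ss}\otimes V_s^*P_jV_s,\qquad d_s=E_{ss}\otimes1,\qquad U_j=I_{2r}\otimes\sigma(g_j).$$
It yields $\|\sum\pi^{(r)}(x_j)(I_r\otimes\sigma(g_j))\|\le1$.

Thus $b\otimes g\mapsto\pi(b)\sigma(g)$ is a unital complete contraction on $\cl B\otimes_{\min}\cl E$. Extend it to a ucp map $\Psi:B(\cl H)\otimes_{\min}C^*(\bb F)\to B(\cl K)$. For a generator $g$, the unitary $1\otimes g$ is sent to a unitary, so it lies in the multiplicative domain of $\Psi$. Hence $\Psi(y\otimes1)$ commutes with $\cl M'$ for all $y$, and $y\mapsto\Psi(y\otimes1)$ is the required extension.

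\smallskip\noindent$(4)$ \emph{The \emph{II}$_1$ case.} Take $N=N(4,k)$. In $(2)$ choose $p$ of trace $1/N$, so that $\sum w_jw_j^*=1$. It suffices to extend $\pi_p$ to a ucp map $\Theta:B(\cl H)\to p\cl Mp$, for then $y\mapsto\sum_{i,j}w_i\Theta(v_i^*yv_j)w_j^*$ extends $\pi$. Let $\tau$ be the tracial state of $p\cl Mp$, and let $\rho=\tau\circ\pi_p$.

Let $\cl N\subseteq p\cl Mp$ be a II$_1$ subfactor with separable predual. By Theorem~\ref{gen}, it is generated by three unitaries. These are exponentials, so they lift to unitaries $x_1,x_2,x_3\in\cl B_p$. We claim that for self-adjoint $a\in\cl B_p$ and $y_1,y_2,y_3\in B(\cl H)$,
\begin{equation}\label{hb}
a\ge\sum_{j=1}^3(y_j-x_j^*y_jx_j)\quad\text{implies}\quad\rho(a)\ge0.
\end{equation}
To see this, put $x_4=1$ and $y_4=-y_1-y_2-y_3$. For small $t>0$ let $a_{1j}=1+ty_j$ and $a_{2j}=x_j^*a_{1j}^{-1}x_j$. The $2\times2$ matrices in Proposition~\ref{ineq} are then positive, and for a constant $C$ independent of $t$,
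$$\sum_{j=1}^4a_{1j}=4,\qquad\sum_{j=1}^4a_{2j}\le4-t\sum_{j=1}^4x_j^*y_jx_j+Ct^2\le4+ta+Ct^2.$$
Apply that proposition to $\pi_p$, acting on $L^2(p\cl Mp,\tau)$, with $U_j$ the right multiplication by $\pi_p(x_j)^*$. Each $\pi_p(x_j)U_j$ fixes the trace vector, so $8\le8+t\rho(a)+Ct^2$. Letting $t\to0$ proves~\eqref{hb}.

By~\eqref{hb}, the formula $a-\sum_{j\le3}(y_j-x_j^*y_jx_j)\mapsto\rho(a)$ gives a well-defined positive unital functional on a subspace of $B(\cl H)_{sa}$. Extend it to a state $f$ on $B(\cl H)$. Then $f=\rho$ on $\cl B_p$, and
\begin{equation}\label{central}
f(by)=f(yb)\quad\text{for all }y\in B(\cl H)
\end{equation}
whenever $b\in C^*(x_1,x_2,x_3)$. For any $b\in\cl B_p$, the Cauchy--Schwarz inequality bounds both sides of~\eqref{central} by $\|\pi_p(b)\|_2\|y\|$. Hence \eqref{central} holds whenever $\pi_p(b)\in\cl N$. Every finite subset of $p\cl Mp$ lies in such a subfactor $\cl N$. By weak$^*$-compactness, some state $f$ extending $\rho$ satisfies~\eqref{central} for all $b\in\cl B_p$.

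The rest is the usual argument for amenable traces. For $y\ge0$, the functional $b\mapsto f(yb)$ on $\cl B_p$ lies between $0$ and $\|y\|\rho$. So there is a unique linear map $\Theta:B(\cl H)\to p\cl Mp$ with $\tau(\Theta(y)\pi_p(b))=f(yb)$. It extends $\pi_p$. It is cp because for $(y_{ij})\ge0$ and $b_i\in\cl B_p$,
$$\sum_{i,j}\tau\big(\pi_p(b_i)^*\Theta(y_{ij})\pi_p(b_j)\big)=f\Big(\sum_{i,j}b_i^*y_{ij}b_j\Big)\ge0.$$
This completes the proof.
\end{proof}

We can now say exactly when the phenomenon asked about in~\cite{MR} occurs for matrices over a C$^*$-algebra.

\begin{thm}\label{wepthm}
Let $\cl B\subseteq B(\cl H)$ be a C$^*$-algebra, and fix $n>k$. Then $\cl B$ has the WEP if and only if
$$M_n(\cl B)\cap C_n^{\kmax}(B(\cl H))=C_n^{\kmax}(\cl B).$$
\end{thm}
\begin{proof}
Assume the WEP, and let $X$ belong to the left side. A weak expectation shows that $X\in C_n^{\kmax}(\cl B^{**})$. By Kaplansky's theorem, $X$ is in the weak closure of the convex set $D_n^{\kmax}(\cl B)$, and hence in its norm closure. The reverse inclusion always holds.

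Conversely, assume the equality. Passing to a corner, we may take $n=k+1$. Then every representation of $\cl B$ preserves k-separability. Let $\pi\cdot\sigma$ be an irreducible representation of $\cl B\otimes_{\max}C^*(\bb F_\infty)$. Then $\pi(\cl B)''$ is a factor, so Proposition~\ref{extend} gives a ucp extension $\Theta:B(\cl H)\to\pi(\cl B)''$ of $\pi$. The maps $\Theta$ and $\sigma$ have commuting ranges, so $\Theta\cdot\sigma$ is contractive on $B(\cl H)\otimes_{\max}C^*(\bb F_\infty)$. By Theorem~\ref{kir}, its restriction $\pi\cdot\sigma$ is contractive for the minimal norm. So the two norms agree on $\cl B\otimes C^*(\bb F_\infty)$, and $\cl B$ has the WEP.
\end{proof}

\section{The Super k-Maximal Structure and Nuclearity}\label{nuc}

Maps into a matrix algebra correspond to matrices over a commutant. Applying Proposition~\ref{extend} to that commutant gives the following result.

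\begin{thm}\label{nucthm}
Let $\cl A$ be a C$^*$-algebra that is not nuclear, and let $n=k+1$. Then there is a cp map $\phi:\cl A\to\OMAX_k(M_n)$ which is not in $\cl F_k(\cl A,M_n)$.
\end{thm}
\begin{proof}
For some C$^*$-algebra $\cl C$, there is an irreducible representation $\pi\cdot\sigma$ of $\cl A\otimes_{\max}\cl C$ that is not continuous for the minimal norm. The factor $\pi(\cl A)''$ is not injective, by Theorem~\ref{con}. A nonzero subrepresentation generates an isomorphic factor, so we may assume that $\pi$ has a cyclic vector $\zeta\in\cl K$. The factor $\cl M=\pi(\cl A)'$ is not injective either. By Proposition~\ref{extend}, the identity map of $\cl M\subseteq B(\cl K)$ does not preserve k-separability. In particular, there is
$$X\in M_n(\cl M)\cap D_n^{\kmax}(B(\cl K)),\qquad X\notin C_n^{\kmax}(\cl M).$$
For $Z\in M_n(\cl M)$ define $\phi_Z:\cl A\to M_n$ by $\phi_Z(a)=(\langle Z_{ij}\pi(a)\zeta,\zeta\rangle)_{i,j}$, and let $\phi=\phi_X$.

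Given $c_1,\dots,c_p\in\cl A$, define a cp map $\theta:B(\cl K)\to M_p$ by $\theta(y)=(\langle y\pi(c_t)\zeta,\pi(c_s)\zeta\rangle)_{s,t}$. The matrix $\phi^{(p)}((c_s^*c_t))$ is obtained from $\theta^{(n)}(X)\in D_n^{\kmax}(M_p)$ by exchanging the tensor factors. So it lies in $D_p^{\kmax}(M_n)$. Every element of $M_p(\cl A)^+$ is a sum of matrices $(c_s^*c_t)$. Hence $\phi:\cl A\to\OMAX_k(M_n)$ is cp.

Suppose that $\phi\in\cl F_k(\cl A,M_n)$. Then $\phi$ is a pointwise limit of sums of maps $\alpha\psi(\cdot)\alpha^*$, with $\alpha\in M_{n,k}$ and $\psi:\cl A\to M_k$ cp. Fix $\delta>0$ and a $\delta$-net $\xi_1,\dots,\xi_r$ in the unit sphere of $\bb C^n$. Let $K_l$ be the cone of cp maps $\chi:\cl A\to M_n$ such that
$$\xi_l^*\chi(a)\xi_l\le\delta^2\operatorname{Tr}\chi(a)\quad\text{for all }a\in\cl A^+.$$
Each $\alpha^*$ annihilates a unit vector, so each map $\alpha\psi(\cdot)\alpha^*$ lies in some $K_l$. Group the terms of the approximating sums accordingly. The groups are eventually bounded, as one sees by evaluating at $1$. Taking a cluster point, we obtain $\phi=\sum_l\chi_l$ with $\chi_l\in K_l$.

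For $\eta\in\bb C^n$, the positive functional $\eta^*\chi_l(\cdot)\eta$ is dominated by a multiple of $\langle\pi(\cdot)\zeta,\zeta\rangle$. By the Radon--Nikodym theorem and polarization, $\chi_l=\phi_{X_l}$ for a unique $X_l\in M_n(\cl M)$. Testing on the dense subspace $\pi(\cl A)\zeta$ gives
$$X_l\ge0,\qquad\sum_lX_l=X,\qquad\xi_l^*X_l\xi_l\le\delta^2\sum_i(X_l)_{ii}.$$
Put $Q_l=\xi_l\xi_l^*$ and $\kappa=\|\sum_iX_{ii}\|$. Then $\|\sum_lQ_lX_lQ_l\|\le\delta^2\kappa$. By the Cauchy--Schwarz inequality, $\|\sum_lQ_lX_l\|\le\delta(\kappa\|X\|)^{1/2}$. Therefore
$$\Big\|X-\sum_l(1-Q_l)X_l(1-Q_l)\Big\|\le2\delta(\kappa\|X\|)^{1/2}+\delta^2\kappa.$$
Since $\delta$ is arbitrary, Lemma~\ref{closure} gives $X\in C_n^{\kmax}(\cl M)$, a contradiction.
\end{proof}

\section{The k-Partially Entanglement Breaking Maps}\label{kpeb}

A functional on $M_n(\cl A)$ is called {\bf k-separable} if it lies in the weak$^*$-closed convex cone generated by the functionals $s\circ\psi^{(n)}$, where $\psi:\cl A\to M_k$ is cp and $s$ is a state on $M_n(M_k)$. For $\cl A=M_p$ this says that the density matrix has Schmidt number at most $k$. For $k=1$ it is the usual notion of separability.

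\begin{defn}
A linear map $\phi:\cl A\to\cl B$ is {\bf k-partially entanglement breaking} if $s\circ\phi^{(n)}$ is k-separable for every $n$ and every state $s$ on $M_n(\cl B)$.
\end{defn}

We begin with the sufficient conditions. For $k=1$, parts $(1)$ and $(2)$ are in~\cite{LW,Mi}.

\begin{prop}\label{suff}
A linear map $\phi:\cl A\to\cl B$ belongs to $\cl F_k(\cl A,\cl B)$ in each of the following cases:
\begin{itemize}
\item[(1)] $\cl B$ has the WEP and $\phi:\OMIN_k(\cl A)\to\cl B$ is cp.
\item[(2)] $\cl A$ is nuclear and $\phi:\cl A\to\OMAX_k(\cl B)$ is cp.
\item[(3)] $\cl A$ or $\cl B$ is k-subhomogeneous and $\phi:\cl A\to\cl B$ is cp.
\end{itemize}
\end{prop}
\begin{proof}
$(1)$ Regard $\OMIN_k(\cl A)$ as a subsystem of $M_k(C(\Omega))$. Arveson's theorem and a weak expectation extend $\phi$ to a cp map $M_k(C(\Omega))\to\cl B^{**}$. The identity of $M_k(C(\Omega))$ is a point-norm limit of maps $f\mapsto\sum_lh_lf(\omega_l)$, where $(h_l)$ is a partition of unity. So $\phi\in\cl F_k(\cl A,\cl B^{**})$. By Kaplansky's theorem applied to Choi matrices, each cp map $M_k\to\cl B^{**}$ is a point-weak$^*$ limit of cp maps $M_k\to\cl B$. Thus $\phi$ lies in the point-weak closure of $\cl F_k(\cl A,\cl B)$, which equals $\cl F_k(\cl A,\cl B)$ by convexity.

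$(2)$ By nuclearity, it suffices to show that $\phi\circ\theta\in\cl F_k(M_p,\cl B)$ for each cp map $\theta:M_p\to\cl A$. The Choi matrix of $\phi\circ\theta$ lies in $C_p^{\kmax}(\cl B)$, so it is a limit of sums of terms $\alpha Y\alpha^*$ with $\alpha\in M_{p,k}$ and $Y\in M_k(\cl B)^+$. Such a term is the Choi matrix of $a\mapsto\beta(\alpha^ta\bar\alpha)$, where $\beta:M_k\to\cl B$ is the cp map with Choi matrix $Y$.

$(3)$ Irreducible representations detect positivity, so a k-subhomogeneous algebra $\cl C$ satisfies $\OMIN_k(\cl C)=\cl C$. It has the WEP, so $\mathrm{id}_{\cl C}\in\cl F_k(\cl C,\cl C)$ by $(1)$. Compose with $\phi$.
\end{proof}

\begin{lemma}\label{retract}
If $\cl C$ is not k-subhomogeneous, there are cp maps $\iota:M_{k+1}\to\cl C$ and $\varrho:\cl C\to M_{k+1}$ with $\varrho\circ\iota=\mathrm{id}$.
\end{lemma}
\begin{proof}
Choose an irreducible representation $\sigma$ and an isometry $V$ from $\bb C^{k+1}$ into its Hilbert space. By Kadison's transitivity theorem, there are $c_i\in\cl C$ with $\sigma(c_i)Ve_j=\delta_{ij}Ve_1$. Put $\iota(E_{ij})=c_i^*c_j$ and $\varrho=V^*\sigma(\cdot)V$.
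\end{proof}

\begin{thm}\label{main}
Let $\cl A$ and $\cl B$ be unital C$^*$-algebras, and let $k\in\bb N$. Consider the following conditions on a linear map $\phi:\cl A\to\cl B$:
\begin{itemize}
\item[(i)] $\phi:\OMIN_k(\cl A)\to\cl B$ is completely positive.
\item[(ii)] $\phi$ is k-partially entanglement breaking.
\item[(iii)] $\phi:\cl A\to\OMAX_k(\cl B)$ is completely positive.
\item[(iv)] $\phi\in\cl F_k(\cl A,\cl B)$.
\item[(v)] $\phi:\OMIN_k(\cl A)\to\OMAX_k(\cl B)$ is completely positive.
\end{itemize}
One always has $(iv)\Rightarrow(v)\Rightarrow(i)\Leftrightarrow(ii)$ and $(v)\Rightarrow(iii)$. Moreover:
\begin{itemize}
\item[(a)] Any one of the implications $(ii)\Rightarrow(iii)$, $(ii)\Rightarrow(iv)$, $(ii)\Rightarrow(v)$ holds for all $\phi$ if and only if $\cl A$ is k-subhomogeneous or $\cl B$ has the WEP.
\item[(b)] Any one of the implications $(iii)\Rightarrow(ii)$, $(iii)\Rightarrow(iv)$, $(iii)\Rightarrow(v)$ holds for all $\phi$ if and only if $\cl A$ is nuclear or $\cl B$ is k-subhomogeneous.
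\end{itemize}
Hence the five conditions are equivalent if and only if either one of the algebras is k-subhomogeneous, or $\cl A$ is nuclear and $\cl B$ has the WEP.
\end{thm}
\begin{proof}
By the bipolar theorem, the k-separable functionals are the functionals that are nonnegative on $C_n^{\kmin}(\cl A)$. This gives $(i)\Leftrightarrow(ii)$. A cp map $\cl A\to M_k$ is cp on $\OMIN_k(\cl A)$, and a cp map $M_k\to\cl B$ is cp into $\OMAX_k(\cl B)$. The cones of $\OMAX_k(\cl B)$ are norm closed, so $(iv)\Rightarrow(v)$. The inclusions between the cones show that $(v)$ implies $(i)$ and $(iii)$.

Sufficiency in (a) and (b) now follows from Proposition~\ref{suff}. For necessity it is enough to refute the first implication in each list, since it is the weakest. Let $n=k+1$.

(a) Suppose that $\cl A$ is not k-subhomogeneous and that $\cl B\subseteq B(\cl H)$ fails the WEP. By Theorem~\ref{wepthm}, there is $X\in M_n(\cl B)\cap C_n^{\kmax}(B(\cl H))$ outside $C_n^{\kmax}(\cl B)$. Let $\phi_0:M_n\to\cl B$ have Choi matrix $X$. As in the proof of Proposition~\ref{suff}(2), $\phi_0\in\cl F_k(M_n,B(\cl H))$. So $\phi_0$ satisfies $(i)$, a condition that is the same for the ranges $\cl B$ and $B(\cl H)$. It fails $(iii)$, since it sends the positive matrix $(E_{ij})$ to $X$. Apply Lemma~\ref{retract} to $\cl A$. Then $\phi=\phi_0\circ\varrho$ satisfies $(i)$, and it fails $(iii)$ because $\phi\circ\iota=\phi_0$.

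(b) Suppose that $\cl A$ is not nuclear and that $\cl B$ is not k-subhomogeneous. Theorem~\ref{nucthm} gives $\phi_0:\cl A\to M_n$ satisfying $(iii)$ but not $(iv)$. Since $M_n$ has the WEP, $\phi_0$ fails $(i)$ by Proposition~\ref{suff}(1). Apply Lemma~\ref{retract} to $\cl B$. Then $\phi=\iota\circ\phi_0$ satisfies $(iii)$, and it fails $(i)$ because $\varrho\circ\phi=\phi_0$.

The last assertion follows because k-subhomogeneous algebras are nuclear and have the WEP.
\end{proof}

The counterexamples can be taken unital. Indeed, each condition defines a closed convex cone, so one may add $\epsilon s(\cdot)1$ for a state $s$ and a small $\epsilon>0$, and then conjugate by the inverse square root of the value at $1$.

St\o rmer~\cite{St} extended the Horodecki positive map criterion for separability to nuclear C$^*$-algebras. In the following form, the criterion characterizes them.

\begin{cor}
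A C$^*$-algebra $\cl A$ is nuclear if and only if for every entangled state $s$ on $M_2\otimes\cl A$ there are $p\in\bb N$ and a positive map $\Lambda:M_p\to M_2$ such that $s\circ(\Lambda\otimes\mathrm{id})$ is not positive.
\end{cor}
\begin{proof}
Associate to a functional $s$ the map $\phi(a)=(s(E_{ij}\otimes a))$. Positive functionals correspond to cp maps, and separable ones to elements of $\cl F_1(\cl A,M_2)$. The functionals $s\circ(\Lambda\otimes\mathrm{id})$ correspond to the compositions of $\phi$ with positive maps $M_2\to M_p$. These are all cp exactly when $\phi$ satisfies $(iii)$ with $k=1$. Apply Theorem~\ref{main}(b).
\end{proof}

\begin{remark}
Theorem~\ref{main} shows that $(v)$ implies $(iv)$ when $\cl A$ is nuclear or $\cl B$ has the WEP. We do not know whether it does so in general; compare~\cite[Question 5.2]{LW}. For every other implication between two of the five conditions, the theorem determines exactly the pairs $(\cl A,\cl B)$ for which it holds.
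\end{remark}

\end{document}
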